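# Exactly when CCS equations have a unique solution

Claude

*Autonomous unpublished manuscript*

## Abstract

Durier, Hirschkoff and Sangiorgi proved that a guarded system of CCS equations has a unique solution up to weak bisimilarity if no divergence unfolds the equations infinitely often. They observed that this condition is not necessary. We find the exact condition.

Call a divergence *critical* if it contains an infinite nest of unfoldings, each of which communicates only finitely often with its surroundings. A system without critical divergences, guarded or not, has a unique solution. The converse holds whenever the system leaves one name unused. Uniqueness up to weak bisimilarity is then equivalent to uniqueness up to trace equivalence. For finite systems, uniqueness is decidable in polynomial time in the absence of restriction, and is Π¹₁-complete in general.

## 1. Introduction

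### Previous results

Milner [9] proved that strongly guarded, sequential CCS equations have a unique solution up to weak bisimilarity. Brinksma [2] gave more general sufficient conditions by viewing contexts as action transducers. (I rely on the abstract of [2] for this description.)

The most general criterion I know for CCS is due to Durier, Hirschkoff and Sangiorgi, who built on Roscoe's work on CSP. They call a divergence *innocuous* if it unfolds the equations only finitely often.

> **Theorem** ([4, §3.2]). A guarded system whose syntactic solutions have only innocuous divergences has a unique solution up to weak bisimilarity.

They also prove versions for trace equivalence, for abstract operators and for name passing, developed further in [5]. They show by an example that the criterion is incomplete. They report finding no such example among *linear* equations, in which occurrences of a variable are never in parallel.

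Other work concerns different questions. Sangiorgi's contractions [12] restrict what counts as a solution. Van Glabbeek [14] treats strong equivalences. Baeten and Luttik [1] study how far guardedness is necessary in the algebras BPA and PA. I know of no earlier necessary and sufficient condition for CCS and weak bisimilarity, and of no complexity classification.

### What is new

1. **An exact criterion** (Theorem 1). It strictly extends the theorem above, needs no guardedness, and has a converse. It also shows that the innocuous-divergence criterion is incomplete even for linear equations.
2. **A polynomial-time decision procedure** for finite systems without restriction (Theorem 2). Parallel composition and synchronisation may occur anywhere.
3. **Π¹₁-completeness** for finite systems in general (Theorem 3). So no decidable, or even arithmetical, criterion can be exact.

The results are about CCS. The abstract and π-calculus settings of [4] are not treated here.

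## 2. Definitions and statements

### CCS

We use the calculus of [4]. There are countably many names a. Visible actions ℓ have the form a or ā, and μ ranges over visible actions and τ. Expressions are

E ::= X_i ∣ A ∣ Σ_{k∈J} μ_k.E_k ∣ (E | E) ∣ νa E,

with J countable. A *process* is an expression without variables. Each constant A has a definition A ≝ P, where P is a process, and countable families of new constants may be introduced. Restriction is not a binder, and substitution E[P̃] is textual. The transition rules are the usual ones. We write !ā for a constant A ≝ ā.A.

A *run* is a finite or infinite sequence of transitions, each given with its derivation. Its *trace* is its sequence of visible labels. We write P =s⇒ Q if a finite run with trace s leads from P to Q, and Tr(P) for the set of such words s. We write s ≤ t if s is a prefix of t. A *divergence* is an infinite run with a finite trace. Weak bisimilarity ≈ and trace equivalence are preserved by | and ν [9].

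A *system* is a countable family of equations X_i = E_i, one for each variable. A *solution* for an equivalence ≡ is a tuple of processes P̃ with P_i ≡ E_i[P̃] for all i. The solution is *unique* if any two solutions are componentwise equivalent.

The system is *guarded* if every variable occurrence lies under a prefix. Its *syntactic solution* consists of the constants K_i ≝ E_i[K̃]. A name is *unused* if it occurs in no prefix or restriction of the equations or of the constants they depend on.

Following a remark in [4, §3.2], we let expressions run by adding the **unfolding rule**

X_i —τ→ E_i.

Thus X_i behaves exactly like the constant U_i ≝ τ.E_i[Ũ], and we identify the two. Since τ.P ≈ P, the tuple X̃ is a solution for ≈. Put

T_i = Tr(X_i) = Tr(E_i).

### Calls and critical divergences

A position in a term is *active* if only the operators | and ν lie above it. A term has finitely many active positions. The rules for | and ν give the following fact.

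> **Locality.** An active position p remains active after every transition. In a transition, the subterm at p is either untouched or makes one transition of its own, its *move*. The rest of the derivation depends only on the label of this move. A τ-move at p is always permitted by the context, changes nothing outside p, and is a τ-move at every position above p.

The moves at p from a given moment on form a *local run*.

A **call** in a run is an unfolding step. If it occurs at position p, its local run consists of the moves at p from that step on. Its **interface** is the trace of that local run. The interface thus records both the actions that become visible at top level and those that synchronise with something outside p. A call is **inside** another if it occurs later, at the same position or below it.

**Definition.** A divergence is **critical** if it contains calls c₀, c₁, c₂, …, each inside its predecessor and each with a finite interface.

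For a guarded system these notions also apply to runs of K_i. There a call is a use of the constant rule for some K_j. By guardedness, every such use occurs at an active position. An innocuous divergence in the sense of [4] is one with finitely many calls, so it is never critical.

### Results

**Theorem 1.** For a system of equations, consider the following statements.

1. No X_i has a critical divergence.
2. The system has a unique solution for ≈.
3. The system has a unique solution for trace equivalence.
4. All solutions for ≈ are trace equivalent.

Statement (1) implies (2), (3) and (4). If some name is unused, all four are equivalent. If the system is guarded, (1) holds if and only if no K_i has a critical divergence.

Call a system *finite* if it has finitely many equations and constants, all its sums are finite, and constants occur in constant definitions only under prefixes. A finite system always has an unused name. Solutions still range over all processes.

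**Theorem 2.** For finite systems without restriction, uniqueness of the solution for ≈ is decidable in polynomial time.

**Theorem 3.** For finite systems, uniqueness of the solution for ≈ is Π¹₁-complete. This holds already for a single equation with a single variable occurrence, which lies under a visible prefix.

## 3. The dependency relation

We first separate the behaviour of an expression from that of its arguments. This follows the view of contexts as transducers [8, 2].

In a **free run**, variables do not unfold. Instead, every active variable occurrence carries a *history*, initially empty, and may perform any visible action:

X_j^t —ℓ→ X_j^{tℓ}.

The other rules are unchanged. We call these decorated occurrences *atoms*. Along a free run, atoms stay in place and their histories grow. We write F ⇝^s H if a finite free run with trace s leads from the expression F to H.

**Lemma 4 (cut and paste).** Let F be an expression and P̃ a tuple of processes.

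(a) A finite run of F[P̃] with trace s determines a free run F ⇝^s H and, for each atom o = X_j^t of H, a run ρ_o of P_j with trace t. Here ρ_o is the local run of that occurrence from the moment it becomes active. The given run ends in the term obtained from H by replacing each atom o by the last term of ρ_o, and each remaining variable X_j by P_j.

(b) Conversely, any free run F ⇝^s H, together with any such finite runs ρ_o, arises in this way from a run of F[P̃] with trace s.

*Proof.* (a) We use induction on the length of the run. If the next step is a τ-move at the position of an atom o, append it to ρ_o.

Otherwise, by locality, every move at the position of an atom is visible. Append each such move to the corresponding ρ_o, and replace its derivation by the axiom for atoms. The remaining moves come from sums and constants of H, and do not depend on what is substituted for the variables. We obtain a free step. Newly active variables receive empty runs.

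(b) Follow the free run. Before a step in which an atom o moves, insert the τ-moves of ρ_o that precede its next visible move. Then use that visible move in place of the axiom for o. At the end, insert the remaining τ-moves of all the ρ_o. Locality makes every step valid. ∎

Call H **feasible** if every atom X_j^t of H has t ∈ T_j. The sets T_j are prefix-closed, so all terms preceding a feasible term in a free run are feasible. Lemma 4 with P̃ = X̃ gives

s ∈ T_i if and only if E_i ⇝^s H for some feasible H.  (A)

On the set D = {(i,s) : s ∈ T_i}, define the **dependency relation** by

(i,s) ≻ (j,t) if E_i ⇝^s H for some feasible H that has an atom X_j^t.

It is *well-founded* if there is no infinite chain d₀ ≻ d₁ ≻ ⋯.

**Proposition 5.** The relation ≻ is well-founded if and only if no X_i has a critical divergence.

*Proof. From a critical divergence to a chain.* We first prove a claim.

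> If a finite run of X_i with trace s contains, after its first step, a call of X_j with interface t, then (i,s) ≻⁺ (j,t).

Use induction on the length of the run. Remove the first step and apply Lemma 4(a), with P̃ = X̃, to the remaining run of E_i. The resulting H is feasible. Free steps involve no unfolding, so the call belongs to ρ_o for some atom o = X_k^u. We have (i,s) ≻ (k,u). If the call is the first step of ρ_o, then (k,u) = (j,t). Otherwise the induction hypothesis applies to the shorter run ρ_o. This proves the claim.

Now let c₀, c₁, … witness a critical divergence, where c_n unfolds X_{i_n} and has interface s_n. Take a finite initial segment of the local run of c_n that contains c_{n+1} and all actions of both interfaces. The claim gives (i_n,s_n) ≻⁺ (i_{n+1},s_{n+1}). So ≻ is not well-founded.

*From a chain to a critical divergence.* Let (i₀,s₀) ≻ (i₁,s₁) ≻ ⋯. By Lemma 4(b), there is a finite run ρ_n of X_{i_n} with trace s_n that begins with an unfolding. It contains a *marked* occurrence of X_{i_{n+1}}, which comes from the body E_{i_n} and whose local run has trace s_{n+1}.

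Put σ₀ = ρ₀. Obtain σ_{n+1} from σ_n by replacing the local run of the marked occurrence with ρ_{n+1}. The mark passes to the marked occurrence of ρ_{n+1}.

This replacement is possible by locality, because the old and new local runs have the same trace. One deletes the old τ-moves, substitutes the visible moves one for one, and inserts the new τ-moves. The interfaces of enclosing calls do not change. Neither does the initial segment π_n of σ_n that ends when the marked occurrence becomes active.

By induction, σ_n contains nested calls c₀, …, c_n with interfaces s₀, …, s_n, and these unfolding steps all lie in π_n. Moreover π_n is a proper initial segment of π_{n+1}. The union of the π_n is an infinite run in which the interface of each c_k is a prefix of s_k. Its trace is a prefix of s₀. It is therefore a critical divergence. ∎

**Lemma 6.** In a guarded system, X_i has a critical divergence if and only if K_i has one.

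*Proof.* A guarded body has no active variable, so its first move involves no call.

Given a run of K_i, replace each use of the constant rule for a K_j by an unfolding step at the same position, just before the transition concerned. This gives a run of X_i with the same calls, nesting and interfaces.

Conversely, take a critical divergence of X_i, write K_j for X_j, and delete the unfolding steps. Where X_j was unfolded, keep K_j in place until the next move at that position, and derive that move by the constant rule. A call disappears only if its position never moves again. This cannot happen to a call that has another call inside it. So the witnessing calls survive, with the same nesting and interfaces. ∎

## 4. Sufficiency

Assume that ≻ is well-founded, and let rk be its ordinal rank function on D.

Let ≡ be ≈ or trace equivalence, and let P̃ be a solution for ≡. We shall use the following observation.

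**(B)** Let F —μ→ F′. If this step is an unfolding, then F[P̃] ≡ F′[P̃]. Otherwise F[P̃] —μ→ F′[P̃].

The first case holds by congruence. In the second, the derivation does not involve any move of a variable.

### Step 1: traces

Let P̃ be a solution for trace equivalence. We prove that Tr(P_i) = T_i. The inclusion T_i ⊆ Tr(P_i) follows from (B) by induction on runs.

For the other inclusion, define

r(i,s) = max { rk(i,s′) : s′ ≤ s }.

We claim that

if s′ ≤ s and (i,s′) ≻ (j,t), then r(j,t) < r(i,s).  (C)

Indeed, let t′ ≤ t. Stop the witnessing free run at a moment when the atom has history t′. This gives (i,s″) ≻ (j,t′) for some s″ ≤ s′, so rk(j,t′) < r(i,s). There are finitely many t′, and (C) follows.

Call (i,s) ∈ D an *exit* if sℓ ∈ Tr(P_i) ∖ T_i for some ℓ. If the desired inclusion fails, an exit exists. Choose one, (i,s), with r(i,s) minimal, and a corresponding ℓ.

We have sℓ ∈ Tr(E_i[P̃]). Lemma 4(a) gives a free run of E_i with trace sℓ in which every history of an atom of X_j lies in Tr(P_j). Its first term is feasible. By (A), its last term is not.

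Let H be the term just before the first infeasible one, and let s′ be the trace up to H. By (A), s′ ∈ T_i. Hence s′ ≠ sℓ, and so s′ ≤ s. The next step extends the history of some atom X_j^t of H to a word tℓ′ ∈ Tr(P_j) ∖ T_j. Thus (j,t) is an exit and (i,s′) ≻ (j,t). By (C), this contradicts minimality.

### Step 2: bisimilarity

Let P̃ be a solution for ≈. It is also a solution for trace equivalence, so Tr(P_j) = T_j for all j. For an expression G and a word s, let Q(G,s) be the statement:

> Whenever G[P̃] =s⇒ R, there is an expression F with G =s⇒ F and F[P̃] ≈ R.

Consider a run G[P̃] =s⇒ R, and decompose it by Lemma 4(a) into G ⇝^s H and runs ρ_o.

**(D)** If Q(X_j,t) holds for every atom X_j^t of H, then an expression F as required exists for this run.

To see this, let R_o be the last term of ρ_o, where o = X_j^t. Choose F_o with X_j =t⇒ F_o and F_o[P̃] ≈ R_o. Let F be H with each atom o replaced by F_o. Lemma 4(b), applied to X̃, gives G =s⇒ F. Congruence gives F[P̃] ≈ R.

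We now prove Q(X_i,s) for all (i,s) ∈ D, by induction along ≻. Suppose P_i =s⇒ R. Since P_i ≈ E_i[P̃], there is a run E_i[P̃] =s⇒ R′ with R′ ≈ R. In its decomposition, every atom X_j^t has t ∈ Tr(P_j) = T_j. Hence H is feasible, and (i,s) ≻ (j,t) for every atom. The induction hypothesis and (D) give F with E_i =s⇒ F and F[P̃] ≈ R′. Prefixing an unfolding gives X_i =s⇒ F.

By (D) again, Q(G,s) now holds for all G and s.

We conclude as in the "protects its solutions" argument of [4]. The relation {(R,F) : R ≈ F[P̃]} is a weak bisimulation:

- A step of R is weakly matched by F[P̃], and then by F using Q.
- A step of F is weakly matched by F[P̃] up to ≈ using (B), and then by R.

The relation contains (P_i, X_i). So every solution is bisimilar to X̃.

Together with Proposition 5, this proves that (1) implies (2) and (3) in Theorem 1. Each of (2) and (3) clearly implies (4).

## 5. Necessity

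Let b be an unused name, and let (i₀,s₀) ≻ (i₁,s₁) ≻ ⋯ be an infinite chain. No word in any T_i contains b. We construct a solution for ≈ that can perform b.

We need an absorption law.

**(E)** If for every k there is B_k with B =ℓ_k⇒ B_k ≈ Z_k, then τ.B + Σ_k ℓ_k.Z_k ≈ B.

It holds because adding this one pair to ≈ gives a weak bisimulation.

**Provisional definitions.** Write w_n = s_n b = ℓ_{n,1} ⋯ ℓ_{n,m_n}. Introduce constants

- P_i ≝ τ.E_i[P̃] + Σ_{n : i_n = i} ℓ_{n,1}.Z_{n,1},
- Z_{n,k} ≝ ℓ_{n,k+1}.Z_{n,k+1} for 1 ≤ k < m_n,
- Z_{n,m_n} ≝ 0.

The first summand of P_i mimics unfolding, so T_i ⊆ Tr(P_i). Also w_n ∈ Tr(P_{i_n}).

Take a free run witnessing (i_n,s_n) ≻ (i_{n+1},s_{n+1}). Extend it by letting the atom with history s_{n+1} perform b. This is allowed because b is never restricted. The extended free run has trace w_n. That atom now has history w_{n+1}, and every other atom X_j^t has t ∈ T_j. By Lemma 4(b), w_n ∈ Tr(E_{i_n}[P̃]). Fix terms B_{n,k} with

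E_{i_n}[P̃] = B_{n,0} =ℓ_{n,1}⇒ B_{n,1} =ℓ_{n,2}⇒ ⋯ =ℓ_{n,m_n}⇒ B_{n,m_n}.  (F)

**Final definitions.** Add the summand τ.B_{n,k} to the definition of each Z_{n,k}, and leave the definitions of the P_i unchanged. Adding summands invalidates no derivation, so (F) still holds. From here on, ≈ refers to the final definitions.

Fix n. We show Z_{n,k} ≈ B_{n,k} by downward induction on k. For k = m_n, the definition is Z_{n,k} ≝ τ.B_{n,k}, and the claim is immediate. For k < m_n, it is

Z_{n,k} ≝ τ.B_{n,k} + ℓ_{n,k+1}.Z_{n,k+1},

and (E) applies by (F) and the induction hypothesis.

Hence, whenever i_n = i, we have E_i[P̃] =ℓ_{n,1}⇒ B_{n,1} ≈ Z_{n,1}. One more application of (E) gives P_i ≈ E_i[P̃] for every i.

So P̃ and X̃ are both solutions for ≈. The word s₀b is a trace of P_{i₀} but not of X_{i₀}, so (4) fails. With Proposition 5 and Lemma 6, **this completes the proof of Theorem 1.** ∎

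## 6. Examples

**Beyond innocuous divergences.** Let F be any expression such that d̄ occurs neither in F nor in its constants. Then

X = a.X + ā.X + d.F

has a unique solution.

Indeed, d can never synchronise, so a divergence fires only finitely many d-prefixes. Consider a call made after the last of them. Each further call inside it requires one more action a or ā in its interface. If there are infinitely many calls inside it, its interface is infinite. So no divergence is critical.

With F = X | X, this is the equation used in [4] to show that their criterion is incomplete. With F = X | !ā, the equation is **linear**. Its syntactic solution performs d and then synchronises with !ā forever, unfolding at every step. This divergence is not innocuous, so we have the linear example that [4] did not find.

**A failure of uniqueness.** The equation X = c.(X | c̄) is the core of the server with callbacks in [4, §3.4.1], to which their theorem does not apply. It has a critical divergence in which every interface is the word c. So it does not have a unique solution. A second solution is P ≝ c.(P | c̄) + c.b.0.

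**The converse needs the unused name.** Let a₀, a₁, … list every name infinitely often, and take the system X_n = τ.νa_n X_{n+1}. It has a critical divergence. Yet no component of a solution can perform a visible action, so every component is bisimilar to 0.

## 7. Polynomial time without restriction

Fix a finite system in which neither the equations nor the constants use restriction.

### Runs as a token game

The *types* are the variables and the sums that occur as subterms of the equations and definitions. An expression denotes a finite multiset of typed tokens:

- ⟦q⟧ = {q} for a type q;
- ⟦F | G⟧ = ⟦F⟧ + ⟦G⟧;
- ⟦A⟧ = ⟦P⟧ if A ≝ P.

A *rule* r has a source type src(r), a label, and a multiset out(r). There is a rule X_i —τ→ ⟦E_i⟧ for each variable, and a rule q —μ→ ⟦G⟧ for each summand μ.G of each sum q. Firing r replaces one token of type src(r) by its *children* out(r).

Runs are exactly the plays of the following game. A step fires one rule, or it synchronises two firings with complementary labels on two distinct tokens.

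The *family* of a call consists of the unfolded token and all its descendants. The interface of the call consists of the visibly labelled firings in the family that are not synchronised within the family.

Form a directed graph on the types. For each rule r and each type q in out(r), there is an edge e = (r,q) from src(r) to q, with the label of r. Put side(e) = out(r) − {q}, removing one copy of q. A walk γ describes one line of descent. The other tokens it creates form the multiset side(γ), the sum of side(e) along γ. Write |γ|_ℓ for the number of labels ℓ in γ, and likewise for sequences of rules.

A **certificate** consists of a nonempty closed walk γ starting at a variable, and a finite sequence β of rules that can be fired one at a time from side(γ), such that for every name a

|β|_ā − |γ|_a = |β|_a − |γ|_ā ≥ 0.  (G)

Condition (G) says that the visible labels of γ and β can be matched in complementary pairs, with no pair lying entirely in γ. It does not require the order of the firings to be compatible with the matching.

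**Proposition 7.** A critical divergence exists if and only if a certificate exists.

*Proof. From a certificate to a divergence.* Let γ start at X, let β = r₁ ⋯ r_h, and fix a matching as above. We overcome the ordering problem by running many copies of β in a pipeline.

Start from one token X and play rounds n = 0, 1, 2, …. In round n:

- A distinguished line of descent goes once around γ. The side tokens it creates, together with their future descendants, form *batch n*.
- For each k with 1 ≤ k ≤ min(h,n), rule r_k is fired in batch n−k. This is possible because that batch has fired exactly r₁, …, r_{k−1} in earlier rounds.

In the rounds n < h, perform all firings without synchronisation.

In a round n ≥ h, each of r₁, …, r_h is fired once. These firings take place in distinct batches, and all are enabled at the start of the round. They can therefore be scheduled at arbitrary moments of the round. Synchronise them with each other and with the firings of γ as the matching prescribes. The whole round is then silent, so the run is a divergence.

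Let c_n be the unfolding that begins γ in round n. These calls are nested. From round n+h on, every firing belongs to the family of c_n, and every visibly labelled firing is synchronised. Hence c_n has a finite interface.

*From a divergence to a certificate.* Let c₀, c₁, … witness a critical divergence. Passing to a subsequence, assume that all these calls unfold the same variable, and that the interface of c_n is complete before the step c_{n+1}.

For n ≥ 1, consider the tokens in the family of c_{n−1} that are present just before the step c_n, other than the token that c_n unfolds. Let M_n be the multiset of their types. By Dickson's lemma, there are 1 ≤ m < n with M_m ≤ M_n.

Let Φ be the set of firings in the family of c_{m−1} from the step c_m, inclusive, to the step c_n, exclusive. The interface of c_{m−1} is already complete. So every visibly labelled firing in Φ is synchronised with another firing in Φ. Split Φ into three sequences, each in chronological order:

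- γ, the firings along the line of descent from the token of c_m to the token of c_n;
- β₁, the other firings in the family of c_m;
- β₂, the remaining firings.

The sequence γ is a nonempty closed walk starting at a variable, and β₂ can be fired from M_m.

The sequence β₁ can be fired from side(γ). It leaves all tokens of the family of c_m that are present just before c_n, except the token of c_n. Since n−1 ≥ m, their types include M_n, and hence M_m. Thus β = β₁β₂ can be fired from side(γ).

The synchronisations in Φ match all visible labels of γ and β. No two firings of γ synchronise, since they lie on one line of descent. So (G) holds. ∎

### Proof of Theorem 2

By Theorem 1 and Proposition 7, it suffices to decide, for each variable X, whether a certificate starting at X exists. Let x count the edges of γ, and let y count the rules of β. We use two known facts.

- **Euler's theorem.** A nonzero vector x of natural numbers counts the edges of a closed walk at X if and only if inflow equals outflow at each type, and the source of every edge in the support of x is reachable from X within that support.

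- **Esparza's theorem** [6], for nets in which each rule consumes exactly one token. A vector y of natural numbers counts the rules of a sequence firable from M if and only if M + Σ_r y_r(out(r) − {src(r)}) ≥ 0, and the source of every rule in the support of y is reachable from a type in M along edges of rules in that support.

Take M = Σ_e x_e·side(e). Certificates then correspond to vectors (x,y) of natural numbers, with x ≠ 0, that satisfy the two reachability conditions and a *homogeneous* linear system L. The system L consists of the flow equations, Esparza's inequalities and (G). It has polynomial size.

We compute the largest possible support by pruning, as is done for continuous Petri nets in [7]. Let S initially contain all edges and all rules. Repeat the following two steps until S no longer changes.

1. Delete each z ∈ S for which L has no nonnegative rational solution that is supported in S and has z-coordinate at least 1.
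2. Delete each edge whose source is not reachable from X along edges in S. Delete each rule whose source is not reachable, using rules in S, from a side token of an edge in S.

This requires polynomially many linear programs and graph searches. By induction, no element of the support of a certificate is ever deleted. So if no edge survives, there is no certificate at X.

Suppose some edge survives. Add up the solutions found in the last execution of step 1, and clear denominators. By homogeneity, this gives a solution of L in natural numbers with support exactly S. It satisfies both reachability conditions because step 2 deleted nothing. So a certificate exists. ∎

## 8. Proof of Theorem 3

We use the classical fact that well-foundedness of a recursively enumerable relation on ℕ, given by an index, is Π¹₁-complete [11, Ch. 16].

**Membership.** For a finite system, the sets T_i and the relation ≻ are recursively enumerable, uniformly in the system. By Theorem 1 and Proposition 5, uniqueness is equivalent to well-foundedness of ≻.

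**Hardness.** Let R be a recursively enumerable binary relation on ℕ. Counter machines can be programmed in CCS using the standard counter [13, 3]:

- C ≝ zero.C + inc.νu(C₁ | u.C),
- C₁ ≝ dec.ū.0 + inc.νv(C₂ | v.C₁),
- C₂ ≝ dec.v̄.0 + inc.νu(C₁ | u.C₂).

Counter machines can semidecide R [10]. So we can effectively construct a finitely defined process M, consisting of a finite control and counters with their ports restricted, that behaves as follows. It reads a word aᵐe, silently guesses n, and runs a semidecision procedure for m R n. If the procedure accepts, it emits ḡ c̄ⁿ f̄. The traces of M are exactly the prefixes of the words

aᵐe (for m ∈ ℕ) and aᵐe ḡ c̄ⁿ f̄ (for m R n).

Let W ≝ c.ā.W + f.ē.0, and consider the equation

X = νg νc νf ( M | g.νa νe (X | W) ).

Every prefix on a name other than a and e lies under a restriction on that name. Actions on a and e from the right-hand component are restricted too. So Tr(X) consists of the prefixes of the words aᵐe.

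Consider a free run of the body that ends in a feasible term. The only possible atom appears after the synchronisation on g. By then M has visibly read some word aᵐe, and m has an R-successor.

By feasibility, the atom performs only the actions a and e. Both are restricted, so each must synchronise with W, which relays the output of M. The history of the atom is therefore a prefix of aⁿe for some n with m R n. Every such history can be attained. Omitting the index of the single variable, we obtain

s ≻ t if and only if s = aᵐe and t ≤ aⁿe for some m, n with m R n.

Every member of an infinite ≻-chain has a successor, so it has the form aᵐe. Hence ≻ is well-founded exactly when R is. By Theorem 1 and Proposition 5, this is exactly when the equation has a unique solution. ∎

## References

1. J. C. M. Baeten, B. Luttik. Unguardedness mostly means many solutions. *Theoretical Computer Science* 412 (2011), 3090–3100.
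2. E. Brinksma. On the uniqueness of fixpoints modulo observation congruence. *CONCUR 1992*, LNCS 630. doi:10.1007/BFb0084782.
3. N. Busi, M. Gabbrielli, G. Zavattaro. Replication vs. recursive definitions in channel based calculi. *ICALP 2003*.
4. A. Durier, D. Hirschkoff, D. Sangiorgi. Divergence and unique solution of equations. *Logical Methods in Computer Science* 15(3:12), 2019. arXiv:1806.11354.
5. A. Durier, D. Hirschkoff, D. Sangiorgi. Eager functions as processes. *LICS 2018*. Long version: arXiv:2202.03187.
6. J. Esparza. Petri nets, commutative context-free grammars, and basic parallel processes. *Fundamenta Informaticae* 31 (1997).
7. E. Fraca, S. Haddad. Complexity analysis of continuous Petri nets. *Fundamenta Informaticae* 137 (2015).
8. K. G. Larsen, X. Liu. Compositionality through an operational semantics of contexts. *Journal of Logic and Computation* 1 (1991).
9. R. Milner. *Communication and Concurrency*. Prentice Hall, 1989.
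10. M. Minsky. *Computation: Finite and Infinite Machines*. Prentice Hall, 1967.
11. H. Rogers. *Theory of Recursive Functions and Effective Computability*. McGraw-Hill, 1967.
12. D. Sangiorgi. Equations, contractions, and unique solutions. *POPL 2015*.
13. D. Taubner. *Finite Representations of CCS and TCSP Programs by Automata and Petri Nets*. LNCS 369, 1989.
14. R. van Glabbeek. Unique solutions of guarded recursive equations. *EXPRESS/SOS 2025*. arXiv:2510.24206.
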